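\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ht}{ht}
\DeclareMathOperator{\Tor}{Tor}

\title{A Short Proof of the Boocher--Seiner Bound for Betti Numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Boocher and Seiner showed that if a monomial ideal $I\subset S$ of height $c$ is not a complete intersection, then $S/I$ has total Betti number at least $2^c+2^{c-1}$, and they determined the Betti numbers when this value is attained. We give a short proof of both statements by counting terms in the numerator of the multigraded Hilbert series.
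\end{abstract}

\maketitle

\section{Introduction}

For a proper monomial ideal $I$ in a polynomial ring $S$ over a field $k$, write $\beta_i(S/I)=\dim_k\Tor_i^S(S/I,k)$ for the Betti numbers of $S/I$ and $\beta(S/I)$ for their sum. We give a new proof of the following theorem of Boocher and Seiner \cite{BS}.

\begin{Theorem}\label{Main}
Suppose that the monomial ideal $I$ has height $c$ and is not a complete intersection. Then
$$\beta(S/I)\geq 2^c+2^{c-1}.$$
The two sides are equal precisely when $\sum\beta_i(S/I)t^i$ is one of the polynomials
$$(1+3t+2t^2)(1+t)^{c-2}\quad(c\geq 2),\qquad (1+5t+5t^2+t^3)(1+t)^{c-3}\quad(c\geq 3).$$
\end{Theorem}

A complete intersection (CI) of height $c$ has total Betti number $2^c$. The Buchsbaum--Eisenbud--Horrocks conjecture predicts that no ideal of height $c$ has less, and Walker \cite{W} proved this prediction in characteristic other than two. The larger bound for ideals that are not CI goes back to Charalambous, Evans and Miller \cite{C,CE,CEM}, whose results cover monomial ideals of finite colength. See \cite{BG} for a survey.

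The proof in \cite{BS} has two steps. The first is a quick reduction to \emph{nearly complete intersections}, ideals that become CI as soon as any one variable is set equal to $1$. We keep this step and reprove it in Section \ref{Section reduction}. The second step is the main work. It combines Betti splittings, a decomposition of the Betti numbers modulo a variable, presentation matrices, the binomial bound for multigraded modules, and a case analysis of the generators.

We replace the second step by a count. Let $I$ be a nearly complete intersection, let $d=\dim S/I$, and let $K_I$ be the numerator of the multigraded Hilbert series of $S/I$. If $d\geq 2$, the localizations of $I$ at the $d$ variables of a largest face glue to a single complete intersection $L$. Then $K_I-K_L$ is divisible by $1-y$ for each of these variables $y$, and this forces $K_I$ to have at least $2^{c+1}-2^{c+1-d}$ terms. For $d\geq3$ this is more than we need. For $d\leq 2$ the Stanley--Reisner complex is a graph, and it is enough to evaluate $K_I$ at $(-1,\ldots,-1)$.

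Bounding $\beta(S/I)$ by counting terms of $K_I$ is not a new idea: Cao and L\"u \cite{CL} obtained the bound $2^c$ in this way, working modulo $2$. Our count is also related to known results on trades and Reed--Muller codes, as explained in Section \ref{Section Hilbert}. Terai and Yoshida \cite{TY} classified the simplicial complexes whose vertex links are all CI, and nearly complete intersections were studied further in \cite{MS,Bondi}. Our gluing lemma is a much weaker statement in the spirit of \cite{TY}, where the division into $d\leq 2$ and $d\geq 3$ also appears. None of these results is used in the proof. Beyond basic facts on resolutions and Hilbert series, we need only polarization and, for a single $5$-cycle, Hochster's formula.

\subsection{Notation}
Let $V$ be the set of variables of $S$ and $n=|V|$. For $\sigma\subseteq V$ let $m_\sigma$ be the product of the variables in $\sigma$. If $I$ is squarefree, we call $\sigma$ a \emph{face} of $I$ when $m_\sigma\notin I$. The faces form the Stanley--Reisner complex $\Delta(I)$, which determines $I$, and the largest faces have $d=n-\Ht I$ elements. Recall that a monomial ideal is CI if and only if its number of minimal generators equals its height, if and only if those generators are pairwise coprime.

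\section{Reduction to the Nearly Complete Intersection Case}\label{Section reduction}

The reduction in this section is that of \cite[Section 2]{BS}.

\begin{Remark}\label{polarization}
Polarization replaces a monomial ideal by a squarefree one with the same height and the same Betti numbers \cite[Corollary 1.6.3]{HH}, hence with the same number of minimal generators. From now on all ideals are squarefree.
\end{Remark}

For a variable $x\notin I$, let $I(x=1)$ be the ideal obtained by setting $x=1$ in the generators of $I$. We may regard it as an ideal of $S$ or of $S'=k[V\setminus\{x\}]$; its height and Betti numbers are the same in both. Directly from the definition,
\begin{equation}\label{star}
\text{if $x\in\sigma$, then $m_\sigma\in I$ if and only if $m_\sigma\in I(x=1)$.}
\end{equation}

\begin{Lemma}\label{localization}
If $J=I(x=1)$, then $\Ht J\geq \Ht I$ and $\beta_i(S'/J)\leq\beta_i(S/I)$ for all $i$.
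\end{Lemma}

\begin{proof}
The first claim holds because $I\subseteq J$ in $S$. The element $x-1$ is a nonzerodivisor on the graded modules $S$ and $S/I$. So setting $x=1$ in the minimal free resolution of $S/I$ gives a free resolution of $S'/J$ over $S'$, and its ranks bound the Betti numbers of $S'/J$ from above.
\end{proof}

\begin{Definition}
An ideal $I$ is a \emph{nearly complete intersection} (NCI) if it is not CI, it contains no variable, and $I(x=1)$ is CI for every $x\in V$.
\end{Definition}

This is the definition of \cite{BS}, except that it rules out unused variables. Section \ref{Section NCI} is devoted to the following statement.

\begin{Theorem}\label{ThmNCI}
Let $I$ be NCI of height $c\geq3$. Then either $\beta(S/I)>2^c+2^{c-1}$, or $c=3$ and the Betti numbers of $S/I$ are $\{1,5,5,1\}$.
\end{Theorem}

\begin{proof}[Proof of Theorem \ref{Main}]
Both listed polynomials take the value $2^c+2^{c-1}$ at $t=1$. It remains to prove the inequality, and that equality forces one of these polynomials. We use induction on $n$.

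Suppose first that $c\leq 2$. Since $I$ is not CI, we have $c\geq1$ and $\beta_1\geq c+1$. Since $S/I$ has rank zero, its even and odd Betti numbers have the same sum, so
$$\beta(S/I)=2(\beta_1+\beta_3+\cdots)\geq 2(c+1).$$
For $c=1$ this exceeds $3$. For $c=2$ it is the required bound $6$, and equality forces $\beta_1=3$ and $\beta_3=0$, that is, the Betti numbers $\{1,3,2\}$. Now let $c\geq 3$. By Theorem \ref{ThmNCI} we may assume that $I$ is not NCI, which leaves two possibilities.
\begin{itemize}
\item Some variable $x$ lies in $I$. The other minimal generators generate an ideal $J\subset S'$ of height $c-1$ that is not CI. The minimal resolution of $S/I$ is that of $S'/J$ tensored with the Koszul complex on $x$. This multiplies the generating polynomial by $1+t$, so both claims pass from $J$ to $I$.
\item Some $J=I(x=1)$ is not CI. By Lemma \ref{localization} and induction,
$$\beta(S/I)\geq\beta(S'/J)\geq 3\cdot 2^{\Ht J-1}\geq 3\cdot 2^{c-1}.$$
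If the two ends are equal, then $J$ has height $c$, attains the bound, and has the same Betti numbers as $I$. By induction these have the required form.\qedhere
\end{itemize}
\end{proof}

\section{Counting Terms of the $K$-polynomial}\label{Section K}

Sorting the monomials outside $I$ by their supports shows that the multigraded Hilbert series of $S/I$ is $\sum_{\sigma\in\Delta(I)}\prod_{v\in\sigma}v/(1-v)$. Multiplying by $\prod_{v\in V}(1-v)$ gives the \emph{$K$-polynomial}
\begin{equation}\label{K}
K_I=\sum_{\sigma\in\Delta(I)}m_\sigma\prod_{v\notin\sigma}(1-v)\ \in\ \mathbb Z[V]
\end{equation}
(see \cite[Theorem 1.13]{MSt}). If we compute the Hilbert series from the minimal free resolution instead, each basis element contributes one monomial to $K_I$, with sign $\pm1$. Writing $\|K_I\|$ for the sum of the absolute values of the coefficients, we get
\begin{equation}\label{norm}
\beta(S/I)\geq\|K_I\|.
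\end{equation}
In particular, $\beta(S/I)$ is at least the number of terms of $K_I$, and at least $|K_I(-1,\ldots,-1)|$.

\begin{Proposition}\label{count}
Let $I$ have height $c$, let $F$ be a face of $I$ with $d=n-c\geq1$ elements, and put $P=V\setminus F$. Let $L=(aM_a : a\in P)$, where the $M_a$ are pairwise coprime squarefree monomials (possibly $1$) in the variables of $F$. If $L\neq I$ but $L(y=1)=I(y=1)$ for all $y\in F$, then $K_I$ has at least $2^{c+1}-2^{c+1-d}$ terms.
\end{Proposition}

\begin{proof}
The ideal $L$ is a CI of height $c$, so the Koszul complex gives $K_L=\prod_{a\in P}(1-aM_a)$. Let $D$ be the collection of sets that are faces of exactly one of $I$ and $L$. It is nonempty, its members have at most $d$ elements, and by \eqref{star} none of them meets $F$. Hence \eqref{K} gives
$$K_I=K_L+h\prod_{y\in F}(1-y),\qquad\text{where}\quad h=\sum_{\sigma\in D}\pm\, m_\sigma\prod_{a\in P\setminus\sigma}(1-a)\ \in\ \mathbb Z[P].$$

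Let $N$ be the number of terms of $h$. Choose a maximal $\tau\in D$ and set the variables of $\tau$ equal to $1$. This kills every summand of $h$ with $\sigma\not\supseteq\tau$, and leaves $\pm\prod_{a\in P\setminus\tau}(1-a)$. Such a substitution cannot increase the number of terms, so $N\geq 2^{c-|\tau|}\geq 2^{c-d}$.

The product $h\prod_{y\in F}(1-y)$ has $2^dN$ terms, among which there are only $N$ different $P$-parts. The polynomial $K_L$ has $2^c$ terms, and their $P$-parts are all different. So at most $N$ monomials occur in both, and the number of terms of $K_I$ is at least
\[2^c+2^dN-2N\ \geq\ 2^c+(2^d-2)2^{c-d}\ =\ 2^{c+1}-2^{c+1-d}.\qedhere\]
\end{proof}

\begin{Example}
Take $I=(ay,bz,ab,wy,wz)$, whose complex is a $5$-cycle, with $F=\{y,z\}$ and $L=(ay,bz,w)$. Then
$$K_I=(1-ay)(1-bz)(1-w)+(w-ab)(1-y)(1-z).$$
The monomials $w$ and $abyz$ cancel, and $12=2^4-2^2$ terms remain.
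\end{Example}

\section{Bounds for NCI Ideals}\label{Section NCI}

Throughout this section $I$ is NCI of height $c$, and $d=n-c$. Fix a face $F$ with $d$ elements and put $P=V\setminus F$, so that $|P|=c$.

\begin{Lemma}\label{glue}
If $d\geq2$, there is an ideal $L$ satisfying the hypotheses of Proposition \ref{count}.
\end{Lemma}

\begin{proof}
For $a\in P$, let $M_a$ be the product of those $z\in F$ for which $(F\setminus\{z\})\cup\{a\}$ is a face of $I$. Put $L=(aM_a : a\in P)$.

Fix $y\in F$. Since $F$ is a face, every generator of $I$ is divisible by a variable of $P$. Thus $I\subseteq I(y=1)\subseteq(P)$, and the complete intersection $I(y=1)$ has height $c$. Its $c$ minimal generators are pairwise coprime, and each is divisible by one of the $c$ variables of $P$. They can therefore be written as $aM_{a,y}$ for $a\in P$, where the $M_{a,y}$ are pairwise coprime squarefree monomials in the variables of $F\setminus\{y\}$.

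Let $z\in F\setminus\{y\}$ and $\sigma=(F\setminus\{z\})\cup\{a\}$. The only minimal generator of $I(y=1)$ that can divide $m_\sigma$ is $aM_{a,y}$, and it does so exactly when $z\nmid M_{a,y}$. Since $y\in\sigma$, it follows from \eqref{star} that $z\mid M_a$ if and only if $z\mid M_{a,y}$. In other words, setting $y=1$ in $M_a$ gives $M_{a,y}$. Hence $L(y=1)=I(y=1)$.

If a variable $z$ divided $M_a$ and $M_b$ with $a\neq b$, it would divide $M_{a,y}$ and $M_{b,y}$ for any $y\in F\setminus\{z\}$, and such a $y$ exists because $d\geq2$. So the $M_a$ are pairwise coprime. In particular $L$ is CI, and therefore $L\neq I$.
\end{proof}

\begin{Proposition}\label{graph}
If $d\leq 2$ and $c\geq 3$, then either $\|K_I\|\geq 2^{c+1}$ or $\Delta(I)$ is a $5$-cycle.
\end{Proposition}

\begin{proof}
Since $I$ contains no variable, $\Delta(I)$ is a graph on all $n$ vertices, say with $e$ edges. If a vertex $x$ had three neighbors $u,v,w$, then $uv$ and $uw$ would be minimal generators of the complete intersection $I(x=1)$. So all degrees are at most $2$, and $e\leq n$. By \eqref{K},
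$$\|K_I\|\ \geq\ -K_I(-1,\ldots,-1)\ =\ -2^n+n2^{n-1}-e2^{n-2}\ =\ (2n-e-4)\,2^{n-2}.$$
If $d=1$, then $e=0$ and $n=c+1$, so the right side is $(c-1)2^c\geq2^{c+1}$. If $d=2$, then $n=c+2\geq5$ and the right side is $\big((n-4)+(n-e)\big)2^c$. This is at least $2^{c+1}$ unless $n=e=5$. In that case every vertex has degree $2$, so the graph is a $5$-cycle.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmNCI}]
If $d\geq3$, then Lemma \ref{glue} and Proposition \ref{count} give
$$\beta(S/I)\geq\|K_I\|\geq 2^{c+1}-2^{c-2}>2^c+2^{c-1}.$$
If $d\leq2$, then Proposition \ref{graph} gives $\beta(S/I)\geq 2^{c+1}$ unless $\Delta=\Delta(I)$ is a $5$-cycle, in which case $c=3$. Hochster's formula \cite[Corollary 5.12]{MSt} states that
$$\beta_i(S/I)=\sum_{W\subseteq V}\dim_k\widetilde H^{|W|-i-1}(\Delta|_W;k).$$
The induced subcomplexes of a $5$-cycle that are not acyclic are $\{\emptyset\}$, five pairs of points, five disjoint unions of a point and an edge, and the whole cycle. They contribute $1$ each to $\beta_0$, $\beta_1$, $\beta_2$ and $\beta_3$ respectively, so the Betti numbers are $\{1,5,5,1\}$.
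\end{proof}

\section{The Multigraded Hilbert Series}\label{Section Hilbert}

The proof of Theorem \ref{Main} is now complete. It also shows that the inequality can be read off from the Hilbert series alone.

\begin{Corollary}
If $I$ is a squarefree monomial ideal of height $c$ that is not CI, then $\|K_I\|\geq 2^c+2^{c-1}$.
\end{Corollary}

\begin{proof}
Repeat the induction of Section \ref{Section reduction}. For $c\leq2$, the coefficients of $K_I$ sum to zero and each minimal generator has coefficient $-1$, so $\|K_I\|\geq2(c+1)$. In the two reduction steps we have $K_I=(1-x)K_J$ and $K_J=K_I|_{x=1}$, so $\|K_I\|=2\|K_J\|$ and $\|K_I\|\geq\|K_J\|$ respectively. For NCI ideals, Section \ref{Section NCI} bounds $\|K_I\|$ itself, and the $5$-cycle has $\|K_I\|=12$.
\end{proof}

\begin{Remark}
By \eqref{K}, the multilinear polynomial $K_I$ vanishes to order $c$ at $(1,\ldots,1)$. In the language of design theory \cite{GKKK}, it is a $[c-1]$-trade of volume $\|K_I\|/2$. The smallest volume of a nonzero $t$-trade is $2^t$ \cite{FP}, and no volume lies strictly between $2^t$ and $2^t+2^{t-1}$ \cite{MSo}. The gap in Theorem \ref{Main} thus has an older counterpart for trades. Likewise, the numbers $2^{c+1}-2^j$ of Proposition \ref{count} occur as the small weights of Reed--Muller codes \cite{KT}, where they count the symmetric difference of two affine subspaces. Krotov \cite{Kr} used those weights to find further gaps in the volumes of trades.
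\end{Remark}

\end{document}
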